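\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Two spectra do not determine the potential\\
of the one-dimensional $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the inverse spectral problem for the equation
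$$-(|u'|^{p-2}u')'+q(x)|u|^{p-2}u=\lambda|u|^{p-2}u$$
on a bounded interval. For $p=2$, Borg's theorem says that the Dirichlet
and the Dirichlet--Neumann spectra determine $q$. We prove that this
is false for every other $p\in(1,\infty)$, even locally and even for
$C^1$ potentials.

The proof uses strongly concentrated potentials which change the amplitude
of an eigenfunction only if it has a zero nearby. Their influence on the
high eigenvalues is estimated with the generalized Pr\"ufer transformation,
and all the eigenvalues are then matched by a fixed point argument.
\end{abstract}

\begin{small}
\tableofcontents
\end{small}

\section{Introduction and Results}

This paper concerns the recovery of the potential in the eigenvalue problem
\begin{equation}\label{e:main}
-(|u'|^{p-2}u')'+q(x)|u|^{p-2}u=\lambda|u|^{p-2}u\quad\mbox{in}\quad(0,1),
\end{equation}
where $1<p<\infty$ and $q\in C[0,1]$ is real. A \emph{solution} is a real function $u$
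with $u,\,|u'|^{p-2}u'\in C^1[0,1]$ which satisfies \eqref{e:main}.
We impose one of the boundary conditions
\begin{equation}\label{e:bc}
u(0)=u(1)=0\qquad\mbox{or}\qquad u(0)=u'(1)=0 .
\end{equation}
Each of the two problems has a sequence of simple eigenvalues, and the two
sequences interlace \cite{Elbert,RW,BD}. We list them together as
$$\lambda_1(q)<\lambda_2(q)<\lambda_3(q)<\dots,$$
so that the even indices form the Dirichlet spectrum and the odd indices form the
Dirichlet--Neumann spectrum.

In the linear case the basic uniqueness theorem was proved by Borg in 1946.

\smallskip\noindent
\textbf{Theorem A\,} (\cite{Borg,Levinson}).
\textit{Let $p=2$. If $\lambda_m(q_1)=\lambda_m(q_2)$ for all $m\in\N$, then $q_1=q_2$.}
\smallskip

Theorem A holds for integrable potentials as well, and it has recently been
extended to measures \cite{ZQC}. For $p\neq2$ the direct theory is very close to the linear one:
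the oscillation and comparison theorems and the eigenvalue asymptotics all
carry over \cite{BD,DR}. Two classical inverse theorems carry over too, as was shown by
Law, Lian and Wang.

\smallskip\noindent
\textbf{Theorem B\,} (\cite{LLW,CLLW}).
\textit{Let $1<p<\infty$. If the Neumann spectrum of \eqref{e:main} is that
of the zero potential, then $q=0$. The zeros of the Dirichlet eigenfunctions
determine $q$ up to an additive constant.}
\smallskip

Nodal data are also used in \cite{PS}, and the recovery of a Robin coefficient from the
principal eigenvalue and a boundary flux is studied in \cite{BoE}. These results leave
open the main question, namely whether Theorem A is true for $p\ne2$. The classical proofs depend on
Wronskians and on entire functions of $\lambda$, and neither is available for
\eqref{e:main}. As far as we know, the answer has not been known for any
$p\neq2$. We show that it is always negative.

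\begin{theorem}\label{t:main}
Let $p\in(1,\infty)$, $p\neq2$. There is $q_*\in C^\infty[0,1]$ such that every
neighborhood of $q_*$ in $C^1[0,1]$ contains two potentials $q_1\neq q_2$ with
$$\lambda_m(q_1)=\lambda_m(q_2)\qquad\mbox{for all }\ m\in\N .$$
In particular, the two spectra \eqref{e:bc} determine the potential in
\eqref{e:main} if and only if $p=2$.
\end{theorem}

\begin{remark}
$(i)$ Extend $q_1,q_2$ to $[0,2]$ by reflection about $x=1$. Every Dirichlet eigenfunction
on $(0,2)$ is then even or odd about $x=1$, so the extensions have the same Dirichlet
spectrum. Hence Borg's one-spectrum theorem for symmetric potentials also
fails for every $p\ne2$.
\smallskip\\
$(ii)$ Our potentials are not explicit, and they are large in the uniform norm.
We make no claim about small potentials, or about three or more spectra.
\end{remark}

Let us describe the mechanism. The derivative of $\lambda_m$ in a direction $h$ is a
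positive multiple of $\int h|u_m|^p\,dx$, where $u_m$ is the eigenfunction. So we
look for $q$ and $h\neq0$ such that all these integrals vanish. For $q=0$ we find
an $h$ for which they vanish outside a finite set $\cS$ of indices, and for which they would
also vanish on $\cS$ if each $|u_m|^p$, $m\in\cS$, were multiplied by a suitable positive step
function. The steps are produced by potentials $\eps^{-p}V((x-y)/\eps)$, where $V$ has a resonance
at zero energy. As $\eps\to0$ such a potential becomes invisible to every solution that
has no zero near $y$; for $p=2$ this effect is known from the theory of $\delta'$-like potentials
\cite{GH}. When $p\neq2$, and only then, it still changes the amplitude of solutions
that vanish at a distance of order $\eps$ from $y$.

Most of the work is needed to control the remaining eigenvalues. The linearization at $q=0$
is a series of dilation operators, as in \cite{BBCDG}, and to invert it for all $p$ we
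work in a Sobolev space of order greater than two. A concentrated potential is a
small perturbation in that space only after three linear conditions have been imposed on $h$ at $y$.
To make room for these conditions, many eigenfunctions must share their zeros. We arrange this with
the help of bounded gaps between primes \cite{Maynard}.

Section \ref{s:2} sets up the Pr\"ufer transformation and introduces the profiles $V$.
Section \ref{s:3} states the two main ingredients, and Section \ref{s:4}
derives Theorem \ref{t:main} from them. The three appendices contain, in this order,
the analysis of a single profile, the construction of $\cS$, and the estimates for high eigenvalues.

\section{Background, framework and auxiliary facts}\label{s:2}

From now on $p\neq2$ and $p'=p/(p-1)$. We write $t^{(a)}=|t|^a\operatorname{sgn}t$.
Integrals without limits are taken over $(0,1)$.

\paragraph{Generalized sine function.}
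Set $\omega=\pi/(p\sin(\pi/p))$ and $c_p=(p-1)\omega^p$. After dividing $q$ and $\lambda$
by $c_p$, which does not affect Theorem \ref{t:main}, we may replace \eqref{e:main} by
\begin{equation}\label{e:eq}
-\big(u'^{(p-1)}\big)'=c_p(\lambda-q)\,u^{(p-1)} .
\end{equation}
The initial value problem for \eqref{e:eq} has a unique global solution, which depends continuously
on the data \cite{DR}. Let $S$ be the solution with $\lambda-q=1$, $S(0)=0$, $S'(0)=\omega$.
This is Elbert's generalized sine \cite{Elbert,DR}, scaled to have period $4$. It satisfies
$|S|^p+|S'/\omega|^p=1$. The function $f=|S|^p$ is even, $2$-periodic and $C^1$, and it increases from $0$ to $1$ on $[0,1]$.
It is smooth off the integers, while $f(\phi)\sim c|\phi|^p$ and $1-f(1+\phi)\sim c'|\phi|^{p'}$ as $\phi\to0$. More precisely,
\begin{equation}\label{e:sing}
\mbox{$f$ fails to be $C^2$ exactly on $2\Z$ if $p<2$, and exactly on $2\Z+1$ if $p>2$.}
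\end{equation}
The function $G=\omega^{-p}SS'^{(p-1)}$ is odd, $2$-periodic, vanishes on $\Z$, and satisfies
$G'=1-pf$. Let $G_1$ be its primitive with mean zero. We have
$$pf(\phi)=1+2\sum_{j\ge1}a_j\cos\pi j\phi,\qquad
a_j=-\frac{p}{\pi j}\int f'(\phi)\sin\pi j\phi\,d\phi .$$
Since $f'$ is continuous and nonnegative on $[0,1]$, and $|\sin jt|\le j|\sin t|$,
\begin{equation}\label{e:aj}
a_1\ne0,\qquad|a_j|\le|a_1|,\qquad ja_j\to0,\qquad\textstyle\sum_j|a_j|<\infty .
\end{equation}

\paragraph{Generalized Pr\"ufer transformation.}
We use the transformation of \cite{Elbert,RW} with a variable scale, as in \cite{BR} and
\cite[Appendix C]{LLM}. Given a positive Lipschitz function $\nu$ and a solution $u\not\equiv0$
of \eqref{e:eq}, write
$$u=RS(\phi),\qquad u'=\nu RS'(\phi),\qquad A=\nu^{p-1}R^p,$$
with $R>0$ and $\phi$ continuous. Then $|u|^p=\nu^{1-p}Af(\phi)$. Differentiating
$S(\phi)/S'(\phi)=\nu u/u'$ and $R^p=|u|^p+|u'/\omega\nu|^p$, we obtain
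\begin{equation}\label{e:pr}
\phi'=\nu+\frac{\lambda-q-\nu^p}{\nu^{p-1}}f(\phi)+\frac{\nu'}{\nu}G(\phi),\qquad
\frac{A'}{A}=-\frac{\lambda-q-\nu^p}{\nu^{p-1}}f'(\phi)-\frac{\nu'}{\nu}G'(\phi).
\end{equation}
Replacing $\nu$ by $\tilde\nu$ changes $\phi$ and $\log A$ at a given point by $O(|\log(\tilde\nu/\nu)|)$.
If $\phi(0)=0$, then $\lambda=\lambda_m(q)$ if and only if $\phi(1)=m$. In particular
$\lambda_m(0)=m^p$, with eigenfunction $S(mx)$.

For $\nu\equiv1$ the first variation of $\phi(1)$ is $A(1)^{-1}\int(\delta\lambda-\delta q)|u|^pdx$.
By the implicit function theorem, $\lambda_m$ is a $C^1$ function on $C[0,1]$, with derivative
$$D_m(q)h=\int h|u_m|^pdx\Big/\int|u_m|^pdx .$$

\paragraph{Linearization at the zero potential.}
Fix $\sigma\in(2,\frac52)$ such that $\gamma:=\sigma+\frac12\notin\{p,2p\}$. Let $j_*\in\{0,1,2\}$ be defined by
$$j_*p<\gamma<(j_*+1)p .$$
Let $Y$ be the space of real sequences with $\|y\|^2=\sum_{m\ge1}m^{2\sigma}y_m^2<\infty$.
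Let $X$ be the space of functions $h=\sum_{m\ge1}h_m\cos\pi mx$ with $\|h\|:=\|(h_m)\|<\infty$.
Then $X\subset H^\sigma(0,1)$, and $X$ embeds compactly in $C^1[0,1]$. Every $h\in X$ satisfies $\int h\,dx=h'(0)=h'(1)=0$. Put
$$(Th)_m:=D_m(0)h=p\int hf(mx)\,dx=\sum_{j\ge1}a_jh_{jm}.$$
The map $h\mapsto(h_{jm})_m$ has norm at most $j^{-\sigma}$, and $\sum_{j\ge2}j^{-\sigma}<1$.
By \eqref{e:aj}, $T:X\to Y$ is therefore an isomorphism.

\paragraph{Transparent potentials.}
We call $V\in C_c^\infty(0,1)$ \emph{transparent} if the equation
\begin{equation}\label{e:zero}
\big(U'^{(p-1)}\big)'=c_pV\,U^{(p-1)}
\end{equation}
has a positive solution which equals $1$ near $x=0$ and near $x=1$. For $t>0$ let
$$\Gamma_V(t)=|U'(1)|^p,\quad\mbox{where $U$ solves \eqref{e:zero} with $U(0)=t$, $U'(0)=1$.}$$
For $p=2$ the constancy of the Wronskian would force $\Gamma_V\equiv1$.
The next two lemmas are proved in Appendix \ref{A}.

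\begin{lemma}\label{l:V}
There are transparent potentials $V_+,V_-$, of arbitrarily small $C^3$ norm, such that
$\Gamma_{V_+}(1)>1>\Gamma_{V_-}(1)>0$ and $\Gamma_{V_\pm}(t)\to1$ as $t\to\infty$.
\end{lemma}

\begin{lemma}[\textsf{Crossing lemma}]\label{l:cross}
There are $c_0\in(0,\frac12]$ and $C$, depending only on $p$, with the following property.
Let $\vt\in(0,1)$, let $V$ be transparent, and let $\|V\|_\infty$ and $\kappa>0$ be small enough in terms of $\vt$ and $p$.
Let $u\not\equiv0$ solve $-(u'^{(p-1)})'=c_p(e(x)-V)u^{(p-1)}$ on $[0,1]$, where $|e|\le2\kappa^p$.
Let $\phi,A$ be its Pr\"ufer variables for $\nu\equiv\kappa$. Then:
\begin{enumerate}
\item[$(i)$] $|\phi(1)-\phi(0)|\le C\kappa^{c_0}$, \ $|\log(A(1)/A(0))|\le\vt$, \ and \ $|u|^p\le C\kappa^{1-p}A(0)$;
\item[$(ii)$] $|\log(A(1)/A(0))|\le C\kappa^{c_0}$, unless $\dist(\phi(0),2\Z)\le C\kappa^{c_0}$;
\item[$(iii)$] if $u(0)=tu'(0)$, then $A(1)/A(0)\to\Gamma_V(t)$ as $\kappa\to0$, locally uniformly in $t>0$.
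\end{enumerate}
\end{lemma}

By scaling, the lemma applies to the potential $Q+\eps^{-p}V((x-y)/\eps)$ on $[y,y+\eps]$,
with $\kappa=\eps\nu$ and $e=\eps^p(\lambda-Q)$.

\section{Concentrated potentials and common zeros}\label{s:3}

Let $0=y_0<y_1<\dots<y_M<y_{M+1}=1$ be rational points, and let $I_l=[y_l,y_{l+1}]$. Define
\begin{align*}
X_0&=\Big\{h\in X:\ \int_0^{y_l}h\,dx=h(y_l)=h'(y_l)=0\ \mbox{ for }1\le l\le M\Big\},\\
\cP&=\big\{(m,l)\in\N\times\{1,\dots,M\}:\ my_l\in2\Z\big\}.
\end{align*}
Thus $(m,l)\in\cP$ means that $S(mx)$ vanishes at $y_l$. Given transparent potentials $V_1,\dots,V_M$ and
a small $\eps>0$, put
$$V^\eps(x)=\sum_{l=1}^M\eps_l^{-p}\,V_l\Big(\frac{x-y_l}{\eps_l}\Big),\qquad
\eps_l=\eps^{\Lambda^l},\qquad\Lambda=\frac{4p}{c_0},\qquad B_l=[y_l,y_l+\eps_l].$$
By the Sobolev embedding, every $h\in X_0$ satisfies
\begin{equation}\label{e:hB}
|h|\le C\|h\|\,\eps_l^{\gamma-1}\quad\mbox{on }B_l .
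\end{equation}
We call a set $\cQ$ of functions \emph{separating} if there is $c>0$ such that, for all $r\in\cQ$ and
$1\le l<l'<l''\le M$, the mean values of $r$ over $[y_l,y_{l'}]$ and $[y_{l'},y_{l''}]$ differ by at least $c$.

The first ingredient is proved in Appendix \ref{C}. It is essential that $v$ does not depend on $M$ or on the points $y_l$.

\begin{proposition}[\textsf{High eigenvalues}]\label{p:high}
For every $\vt>0$ there is $v=v(\vt,p,\sigma)>0$ with the following property.
Let $\|V_l\|_{C^3}\le v$ for all $l$, and let $\cQ$ be a separating closed ball in $H^\sigma(0,1)$.
Then there are $K_0$ and $\eta_0>0$ such that for $0<\eta\le\eta_0$, $0<\eps\le\eps_0(\eta)$,
$q\in\eta\cQ+V^\eps$, $m>K_0$ and $h\in X_0$,
\begin{equation}\label{e:high}
D_m(q)h=(Th)_m+\sum_{l=0}^M\sum_{j=1}^{j_*}\mu_{m,l,j}(q)\int_{I_l}hq^j\,dx+E_m(q)h .
\end{equation}
The linear functionals $E_m(q)$ and the numbers $\mu_{m,l,j}(q)$ have these properties:
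\begin{enumerate}
\item[$(i)$] $\|(E_m(q)h)_{m>K_0}\|\le\vt\|h\|$;
\item[$(ii)$] if $h\in X_0\cap C^2[0,1]$, then $\|(E_m(q)h)_{m>K}\|\to0$ as $K\to\infty$, uniformly in $\eta,\eps,q$;
\item[$(iii)$] for fixed $\eta$ and $\eps$, $\mu_{m,l,j}$ is continuous in the $C^1$ topology, and
$|\mu_{m,l,j}(q)-\mu_{m,l,j}(\tilde q)|\le C(\eta,\eps)m^{-3}$ whenever $q,\tilde q\in\eta\cQ+V^\eps$ and $q-\tilde q\in X_0$.
\end{enumerate}
\end{proposition}

The second ingredient is proved in Appendix \ref{B}.

\begin{proposition}[\textsf{Common zeros}]\label{p:conf}
Let $\Gamma_+>1>\Gamma_->0$. There are rational points $y_1,\dots,y_M$, signs $\varsigma_l\in\{+,-\}$,
a finite nonempty set $\cS\subset\N$ and a trigonometric polynomial $h_0\in X_0$ such that:
\begin{enumerate}
\item[$(i)$] $h_0$ belongs to $X_\cS:=\{h\in X:(Th)_m=0\mbox{ for all }m\notin\cS\}$, and the $3M$ functionals which define $X_0$ are linearly independent on $X_\cS$;
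\item[$(ii)$] for every $m\in\cS$,
$$\int h_0f(mx)\,dx\cdot\int h_0w_mf(mx)\,dx<0,\qquad\mbox{where}\quad
w_m(x)=\prod_{l:\ (m,l)\in\cP,\ y_l<x}\Gamma_{\varsigma_l};$$
\item[$(iii)$] on each $I_l$, the functions $1$, $h_0$ and $f(mx)$, where $m$ runs over all indices occurring in $\cP$, are linearly independent.
\end{enumerate}
\end{proposition}

We also need a smooth background potential. It has to keep the zeros of $u_m$ at the points $y_l$ when $m\in\cS$, move
them away when $m\notin\cS$, and cancel the sum in \eqref{e:high}. For the data of Proposition \ref{p:conf}, define
$$\zeta_{m,l}(r)=\int\big(y_l-\mathbf 1_{[0,y_l]}\big)\,r\,f(mx)\,dx,$$
$$\Phi(r)=\bigg(\big(\zeta_{m,l}(r)\big)_{(m,l)\in\cP,\ m\in\cS}\,,\
\Big(\int_{I_l}h_0r^jdx\Big)_{0\le l\le M,\ 1\le j\le j_*}\bigg)\in\R^d .$$

\begin{lemma}\label{l:r}
There is $r_0\in C^\infty[0,1]$ such that $\Phi(r_0)=0$ and $\Phi'(r_0)$ maps $C^\infty[0,1]$ onto $\R^d$.
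Moreover, some closed ball $\cQ\subset H^\sigma(0,1)$ centered at $r_0$ is separating and satisfies
\begin{equation}\label{e:zeta}
\inf\big\{|\zeta_{m,l}(r)|:\ r\in\cQ,\ (m,l)\in\cP,\ m\notin\cS\big\}>0 .
\end{equation}
\end{lemma}

\begin{proof}
The step functions $y_l-\mathbf 1_{[0,y_l]}$ have their jumps at different points. By Proposition \ref{p:conf}$(iii)$, the functionals
$\zeta_{m,l}$ with $(m,l)\in\cP$, together with $\int_{I_l}h_0r\,dx$ and $\int_{I_l}r\,dx$, are therefore linearly independent.
Let $\mathcal L\subset C^\infty[0,1]$ be the subspace on which the linear components of $\Phi$ vanish.
None of the following functionals vanishes identically on $\mathcal L$:
the $\zeta_{m,l}$ in \eqref{e:zeta}, their limits $p^{-1}\int(y_l-\mathbf 1_{[0,y_l]})r\,dx$ as $m\to\infty$,
and the differences of mean values in the definition of a separating set.
By Baire's theorem they are all nonzero at some $r_1\in\mathcal L$.
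Then a small $L^1$ neighborhood of $r_1$ is separating and satisfies \eqref{e:zeta}.
If $j_*\le1$, take $r_0=r_1$.

Let $j_*=2$. On $I_l$ the function $h_0\not\equiv0$ has mean zero, so it takes both signs.
As $\mathcal L$ has finite codimension, there are $r_l^\pm\in\mathcal L$, supported in short
subintervals of $I_l$ on which $\pm h_0\ge c>0$, such that
$$\int h_0r_1r_l^\pm\,dx=0,\qquad\int h_0(r_l^\pm)^2dx=\pm1 .$$
Their $L^1$ norms tend to zero as the subintervals shrink. Choose $s_l^\pm>0$ with
$(s_l^-)^2-(s_l^+)^2=\int_{I_l}h_0r_1^2\,dx$, and set $r_0=r_1+\sum_l(s_l^+r_l^++s_l^-r_l^-)$.
Then $\Phi(r_0)=0$. The vector $\Phi'(r_0)r_l^+$ has exactly one nonzero component, the quadratic one with index $l$.
Hence $\Phi'(r_0)$ is onto.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:4}

\subsection{Choice of the data}

Let $\vt=1/(8\|T^{-1}\|)$. Take $V_\pm$ from Lemma \ref{l:V}, so small that Proposition \ref{p:high} and Lemma \ref{l:cross} apply.
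Apply Proposition \ref{p:conf} with $\Gamma_\pm=\Gamma_{V_\pm}(1)$, set $V_l=V_{\varsigma_l}$, and take $r_0$ and $\cQ$ from Lemma \ref{l:r}.

For $t\ge1$ define $w_m^t$ like $w_m$, but with the factors $\Gamma_{V_l}(t)$. Then $w_m^1=w_m$, and $w_m^t\to1$ as $t\to\infty$.
So there are $t_*>1$ and $\iota_m\in\{\pm1\}$ such that $h=h_0$ satisfies
\begin{equation}\label{e:sign}
\iota_m\int hw_m^1f(mx)\,dx<0<\iota_m\int hw_m^{t_*}f(mx)\,dx\qquad(m\in\cS).
\end{equation}
Using a linear right inverse of $\Phi'(r_0)$, choose an affine family $r_\xi\in C^\infty[0,1]$, $\xi\in\R^d$, through $r_0$ such that
$\Phi(r_\xi)=\xi+O(|\xi|^2)$. Fix $R_0>0$ so that $r_\xi$ lies in the interior of $\cQ$ and
\begin{equation}\label{e:Phi}
|\Phi(r_\xi)-\xi|\le R_0/2\qquad\mbox{for }|\xi|\le R_0 .
\end{equation}
Next fix $\rho\in(0,\|h_0\|)$ so small that, whenever $\|h-h_0\|\le\rho$, inequalities \eqref{e:sign} hold, and replacing
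$h_0$ by $h$ in the definition of $\Phi(r_\xi)$, $|\xi|\le R_0$, changes it by at most $R_0/4$. The set
$$\cK=\{h\in X_0:\|h-h_0\|\le\rho\}\times\{|\xi|\le R_0\}\times[1,t_*]^{\cS}$$
is convex. It is compact if the first factor is given the $C^1$ topology, which coincides there with the weak topology of $X$.

By Proposition \ref{p:conf}$(i)$, we can add to $T^{-1}$ a bounded operator of finite rank with values in $X_\cS$ so as to obtain
an operator
$$\cR:Y\to X_0,\qquad(T\cR y)_m=y_m\quad\mbox{for }m\notin\cS .$$
Fix $K>\max(K_0,\max\cS)$ so large that
\begin{equation}\label{e:K}
\|\cR y\|\le2\|T^{-1}\|\,\|y\|\ \mbox{ if $y_m=0$ for all $m\le K$},\qquad
\|(E_m(q)h_0)_{m>K}\|\le\vt\rho/2 .
\end{equation}
The first condition can be met because $\cR-T^{-1}$ has finite rank, and the second by Proposition \ref{p:high}$(ii)$.

Three small parameters remain, and they are chosen in the order $\eta$, $\eps$, $\delta$. In the rest of this section $o(1)$
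denotes a quantity which tends to zero, uniformly on $\cK$, when first $\delta\to0$, then $\eps\to0$, and then $\eta\to0$.
For $(h,\xi,t)\in\cK$ let $q=\eta r_\xi+V^\eps$, let $u_m$ be its eigenfunctions, and put
$$F_m=\frac{\lambda_m(q+\delta h)-\lambda_m(q)}{\delta}=\int_0^1D_m(q+s\delta h)h\,ds .$$
We have to find a point of $\cK$ at which every $F_m$ vanishes.

\subsection{Low eigenvalues: $m\le K$}

Use \eqref{e:pr} with $\nu\equiv k=\lambda^{1/p}$. For the potential $\eta r_\xi$ alone it reads
$\phi'=k-\eta k^{1-p}r_\xi f(\phi)$. The conditions $\phi(0)=0$, $\phi(1)=m$ give
$k=m+\eta m^{1-p}\int r_\xi f(mx)dx+o(\eta)$. Hence
\begin{equation}\label{e:low}
\phi=mx+O(\eta),\qquad A=A(0)(1+O(\eta)),\qquad
\phi(y_l)=my_l+\eta m^{1-p}\zeta_{m,l}(r_\xi)+o(\eta).
\end{equation}
Now add $V^\eps$. By Lemma \ref{l:cross}$(i)$, the changes of phase across the intervals $B_l$ tend to zero with $\eps$.
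So $k$, and $\phi$ outside the $B_l$, converge to their values for $\eta r_\xi$. Also, the $B_l$ contribute $o(1)$ to the integrals in $D_m(q)h$.
It remains to find the jumps of $A$.

\paragraph{Case $m\notin\cS$.}
By \eqref{e:low} and \eqref{e:zeta}, for fixed small $\eta$ all the phases $\phi(y_l)$, $1\le l\le M$, stay away from $2\Z$ as $\eps\to0$.
By Lemma \ref{l:cross}$(ii)$ the jumps of $\log A$ tend to zero. Therefore
\begin{equation}\label{e:lowF}
\Delta_m:=F_m-(Th)_m=o(1)\qquad(m\le K,\ m\notin\cS).
\end{equation}

\paragraph{Case $m\in\cS$.}
Set $\Delta_m=0$. The jump of $\log A$ again tends to zero if $(m,l)\notin\cP$. If $(m,l)\in\cP$, then \eqref{e:low} gives
\begin{equation}\label{e:Z}
Z_{m,l}:=\frac{u_m(y_l)}{u_m'(y_l)}=\eta m^{-p}\big(\zeta_{m,l}(r_\xi)+o(1)\big).
\end{equation}
At those points of $\cK$ where $Z_{m,l}=\eps_lt_m$ for all $l$ with $(m,l)\in\cP$, Lemma \ref{l:cross}$(iii)$ yields
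\begin{equation}\label{e:FS}
F_m=\int hw_m^{t_m}f(mx)\,dx\Big/\int w_m^{t_m}f(mx)\,dx+o(1).
\end{equation}

\subsection{High eigenvalues: $m>K$}

For small $\delta$, Proposition \ref{p:high} applies to all the potentials $q+s\delta h$, $0\le s\le1$. For $1\le j\le j_*$ put
$$W_{l,j}(s)=\int_{I_l}h(q+s\delta h)^jdx,\qquad\mu_{m,l,j}(s)=\mu_{m,l,j}(q+s\delta h),$$
and denote averages over $s\in[0,1]$ by a bar. By \eqref{e:hB}, the interval $B_l$ contributes $O(\eps_l^{\gamma-jp})$ to $W_{l,j}(s)$.
Since $jp<\gamma$,
\begin{equation}\label{e:W}
\eta^{-j}\,\overline W_{l,j}=\int_{I_l}hr_\xi^j\,dx+o(1).
\end{equation}
Define $\Delta_m=F_m-(Th)_m-\sum_{l,j}\overline\mu_{m,l,j}\overline W_{l,j}$. By \eqref{e:high},
$$\Delta_m=\int_0^1E_m(q+s\delta h)h\,ds+
\sum_{l,j}\int_0^1\big(\mu_{m,l,j}(s)-\mu_{m,l,j}(0)\big)\big(W_{l,j}(s)-\overline W_{l,j}\big)ds .$$
For fixed $\eta,\eps$ the last sum is $O(\delta m^{-3})$, and $(m^{-3})\in Y$. In the first term write $h=h_0+(h-h_0)$, and use
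\eqref{e:K} and Proposition \ref{p:high}$(i)$. This gives $\|(\Delta_m)_{m>K}\|\le2\vt\rho$ for small $\delta$.
By \eqref{e:K} and \eqref{e:lowF}, the whole sequence $\Delta=(\Delta_m)_{m\ge1}$ then satisfies
\begin{equation}\label{e:RD}
\|\cR\Delta\|\le4\|T^{-1}\|\vt\rho+o(1)=\rho/2+o(1).
\end{equation}

\subsection{The fixed point}

Define a vector $\Psi\in\R^d$, indexed like $\Phi$, by
$$\Psi=\Big(\big(\eta^{-1}m^p(Z_{m,l}-\eps_lt_m)\big),\ \big(\eta^{-j}\,\overline W_{l,j}\big)\Big).$$
By \eqref{e:Z}, \eqref{e:W}, \eqref{e:Phi} and the choice of $\rho$, we have $|\xi-\Psi|\le\frac34R_0+o(1)$.
Let $\operatorname{pr}$ be the nearest point projection of $\R$ onto $[1,t_*]$. In view of \eqref{e:RD}, for suitable $\eta$, $\eps$ and all small $\delta$ the map
$$(h,\xi,t)\longmapsto\Big(h_0-\cR\Delta,\ \ \xi-\Psi,\ \ \big(\operatorname{pr}(t_m-\iota_mF_m)\big)_{m\in\cS}\Big)$$
sends $\cK$ into itself. Each $\Delta_m$ is continuous on $\cK$ and $\Delta$ is bounded in $Y$, so $\Delta$ and $\cR\Delta$ are weakly continuous.
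Hence the map is continuous, and Schauder's theorem provides a fixed point.

At this point $\Psi=0$, that is, $\overline W_{l,j}=0$ and $Z_{m,l}=\eps_lt_m$.
For $m\notin\cS$ the equation $h=h_0-\cR\Delta$ gives $(Th)_m=-\Delta_m$, which means that $F_m=0$.
For $m\in\cS$ formula \eqref{e:FS} applies. By \eqref{e:sign}, $t_m=1$ would imply $\iota_mF_m<0$, and $t_m=t_*$ would imply $\iota_mF_m>0$.
Both contradict $t_m=\operatorname{pr}(t_m-\iota_mF_m)$. So $1<t_m<t_*$, and then $F_m=0$.

Thus $q_1=\eta r_\xi+V^\eps$ and $q_2=q_1+\delta h$ have the same two spectra. They are different because $\rho<\|h_0\|$.
Finally, keep $\eta,\eps$ fixed, and let $\delta\to0$ along a sequence for which $\xi$ converges to some $\xi_*$.
Then $q_1$ and $q_2$ tend in $C^1[0,1]$ to $q_*=\eta r_{\xi_*}+V^\eps$. Theorem \ref{t:main} follows. \qed

\appendix

\section{Appendix: Transparent potentials}\label{A}

Let $V$ be transparent, with $\|V\|_\infty$ small, and let $u$ solve the equation of Lemma \ref{l:cross}.
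Where $u\ne0$, the function $w=(u'/u)^{(p-1)}$ satisfies
\begin{equation}\label{e:ric}
w'=c_p(V-e)-(p-1)|w|^{p'} .
\end{equation}
Let $w_0$ correspond to $e=0$ and to the solution $U$ in the definition of transparency. Then $w_0$ is bounded by a constant,
$w_0(0)=w_0(1)=0$, and $\int w_0^{(p'-1)}dx=\int U'/U\,dx=0$.

Put $\alpha=\min(1,p'-1)$, and suppose that $\theta:=|w(0)|+\|e\|_\infty$ is small. By Gronwall's inequality, $w$ exists on $[0,1]$ and $|w-w_0|\le C\theta$. Hence
$$(w-w_0)'=-c_pe-\big(pw_0^{(p'-1)}+O(\theta^\alpha)\big)(w-w_0),\qquad u'/u=w_0^{(p'-1)}+O(\theta^\alpha).$$
Integrating, we find that $|u|\le C|u(0)|$ and
\begin{equation}\label{e:w1}
w(1)=w(0)\big(1+O(\theta^\alpha)\big)+O(\|e\|_\infty),\qquad u(1)=u(0)\big(1+O(\theta^\alpha)\big).
\end{equation}

\begin{proof}[Proof of Lemma \ref{l:V}]
Let $W_0(x)=\exp\big(-1/((x-\frac18)(\frac38-x))\big)$ on $(\frac18,\frac38)$ and $W_0=0$ elsewhere. Put $W(x)=W_0(x)-W_0(1-x)$.
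For small $a\in\R$ define $V\in C_c^\infty(0,1)$ by
$$c_pV=aW'+(p-1)|aW|^{p'} .$$
Then $\|V\|_{C^3}=O(|a|)$, and $w_0=aW$ solves \eqref{e:ric} with $e=0$. Since $W$ is odd about $\frac12$, we have $\int w_0^{(p'-1)}dx=0$.
So $V$ is transparent. Formula \eqref{e:w1} with $e=0$ shows that $\Gamma_V(t)\to1$ as $t\to\infty$.

The solution of \eqref{e:zero} with $U(0)=U'(0)=1$ tends to $1+x$ as $a\to0$. Therefore
$$U'(1)^{p-1}-1=c_p\int VU^{p-1}dx=-a(p-1)\int W(x)(1+x)^{p-2}dx+o(a).$$
The last integral is not zero, because $(1+x)^{p-2}$ is strictly monotone for $p\ne2$. The two signs of $a$ give $V_+$ and $V_-$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:cross}]
Let $s=|u'(0)/u(0)|\in[0,\infty]$. If $s$ and $\kappa$ are small, then $u$ has no zero. By \eqref{e:w1}, the relative change of the vector
$(u^{(p-1)},(u'/\omega\kappa)^{(p-1)})$ between $x=0$ and $x=1$ is $O(\theta^\alpha+\kappa)$, where $\theta\le s^{p-1}+2\kappa^p$.
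The variables $\phi$ and $\log A$ are locally H\"older functions of this vector. Hence, for some $c_1=c_1(p)\in(0,1]$,
\begin{equation}\label{e:jump}
|\phi(1)-\phi(0)|+|\log(A(1)/A(0))|\le C(s+\kappa)^{c_1}.
\end{equation}
Put $c_0=c_1/2$. Choose $s_0=s_0(\vt)$ so that \eqref{e:jump} holds, with right-hand side at most $\vt$, for $s,\kappa\le s_0$.
Assume that $\kappa^{1/2}\le s_0$.

If $s\le\kappa^{1/2}$, then $(i)$ and $(ii)$ follow from \eqref{e:jump}. If $s>\kappa^{1/2}$, then $|S/S'|(\phi(0))=\kappa/s<\kappa^{1/2}$.
So $\dist(\phi(0),2\Z)\le C\kappa^{1/2}$, and only $(i)$ has to be checked.

For $\kappa^{1/2}<s\le s_0$, \eqref{e:w1} shows that $|w(1)|\ge|w(0)|/2$. Thus also $\dist(\phi(1),2\Z)\le C\kappa^{1/2}$, and together with \eqref{e:jump} this gives $(i)$.

For $s>s_0$ normalize $u'(0)=1$, so that $|u(0)|\le1/s_0$. By continuous dependence, $u'\to1$ uniformly as $\|V\|_\infty,\kappa\to0$.
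Then $\phi$ stays within $C\kappa/s_0\le C\kappa^{1/2}$ of one even integer, and $\kappa A=|\kappa u|^p+|u'/\omega|^p\to\omega^{-p}$.
This proves $(i)$. The same formula for $\kappa A$, with $V$ fixed and $\kappa\to0$, proves $(iii)$.
\end{proof}

\section{Appendix: Eigenfunctions with common zeros}\label{B}

Here we prove Proposition \ref{p:conf}.

\paragraph{Dual functions.}
Let $(b_j)$ be the inverse of $(a_j)$ under Dirichlet convolution, so that $b_1=1/a_1$. Then
$$\psi_k(x)=\sum_{j\mid k}b_j\cos\frac{\pi kx}{j}\qquad\mbox{satisfies}\qquad(T\psi_k)_m=\delta_{km}.$$
For a prime $L>j$ we have $\sum_{i\mid j}(a_ib_{jL/i}+a_{iL}b_{j/i})=0$. By \eqref{e:aj} and induction on $j$, it follows that $b_{jL}=o(1/L)$ as $L\to\infty$.
Hence, for fixed $k$ and prime $L\to\infty$,
\begin{equation}\label{e:psi}
\psi_{kL}(x)=\psi_k(Lx)+\sum_{j\mid k}b_{jL}\cos\frac{\pi kx}{j}=\psi_k(Lx)+o(1/L)\quad\mbox{in }C^1[0,1].
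\end{equation}

\paragraph{Three primes.}
By Maynard's theorem \cite[Theorem 1.1]{Maynard}, the increasing sequence $(\mathsf p_j)$ of primes satisfies $\liminf(\mathsf p_{j+2}-\mathsf p_j)<\infty$.
So there are integers $d_1<d_2<d_3$ such that the three numbers $L_i=n+d_i$ are prime for infinitely many $n$. Below, $n\to\infty$ through these values.

For nonzero integers $a,b$, the function $1+\cos a\theta+\cos b\theta$ takes a negative value. To see this, we may assume that $0<a\le b$ are coprime.
The cases $b\le2$ are checked directly. If $b\ge3$, then at the points where $\cos b\theta=-1$ the number $e^{\mathrm ia\theta}$ runs over the vertices of a regular
$b$-gon, and one of these has negative real part.

We can therefore fix $g_1,g_2,g_3$ close to $1$, with $g_1\neq g_3$, and numbers $c>0$ and $x_i>3c$, such that
$$P_i(x):=\sum_{i'=1}^3g_{i'}\cos\pi(d_{i'}-d_i)x\le-c\qquad\mbox{for }|x-x_i|\le3c,\quad i=1,2,3,$$
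and $|P_i|\le4$ everywhere.

\paragraph{The limiting points.}
Let $N$ be large, $M_1=\lfloor\sqrt N\rfloor$, $M=6M_1$ and $\mathcal N=\{N,\dots,N+3M\}\subset[N,2N)$.
We choose $M$ distinct points $\bar y_l\in(0,1)$, divided into three classes. Class $i$ consists of $M_1$ points with sign $+$ and
$N\bar y_l\in(x_i-2c,x_i-c)$, and of $M_1$ points with sign $-$ and $N\bar y_l\in(x_i+c,x_i+2c)$.

Let $\bar w_i(x)$ be the product of the $\Gamma_{\varsigma_l}$ over the points of class $i$ to the left of $x$.
For large $N$ we have $P_i(kx)\le-c$ whenever $k\in\mathcal N$ and $|Nx-x_i|\le2c$. Consequently
\begin{equation}\label{e:neg}
\int P_i(kx)\,dx=g_i>0,\qquad
\int\bar w_iP_i(kx)\,dx\le-\frac{2c^2}{N}\Gamma_+^{M_1}+4\max\{1,(\Gamma_+\Gamma_-)^{M_1}\}<0,
\end{equation}
provided that $N$ is large enough. Fix such an $N$.

For $s=-1,0,1$ let $\psi^{[s]}$ stand for $\int_0^x\psi$, $\psi$ and $\psi'$, respectively. Consider the $3M\times(3M+1)$ matrix
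$$\mathcal M_{(l,s),k}=\sum_{i'}g_{i'}\,\psi_k^{[s]}\big((d_{i'}-d_i)\bar y_l\big),\qquad k\in\mathcal N,\quad\mbox{$i$ the class of $\bar y_l$}.$$
We claim that the points can be chosen so that all maximal minors of $\mathcal M$ are nonzero.
Let $e_i=\max_{i'}|d_{i'}-d_i|$. The entry above is a Laurent polynomial in $z_l=e^{\mathrm i\pi\bar y_l}$ with leading term $c_{l,s}k^sz_l^{ke_i}$.
Here $c_{l,s}$ does not depend on $k$, and it is a nonzero multiple of $g_1$, $g_3$ or $g_3\pm g_1$. So $c_{l,s}\ne0$.

Expand a maximal minor along the triples of rows belonging to $l=1,2,\dots$. The lexicographically highest monomial in $z_1,z_2,\dots$
arises in only one way: the three largest $k$ go with $l=1$, the next three with $l=2$, and so on. Its coefficient is a nonzero multiple of a product of
Vandermonde determinants. Thus each minor is a nonzero trigonometric polynomial in $(\bar y_l)$, and the claim follows.
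Fix such points and label them in increasing order.

\paragraph{Verification of $(i)$.}
For $\bar y_l$ in class $i$ let $y_l$ be a nearest point of $(2/L_i)\Z$. For large $n$, $(m,l)\in\cP$ holds if and only if $L_i\mid m$. Put
$$\cS=\{kL_i:\ k\in\mathcal N,\ i=1,2,3\},\qquad H_k=\sum_{i'}g_{i'}\psi_{kL_{i'}}\in X_\cS .$$
For $y_l$ in class $i$ we have $L_{i'}y_l\equiv(d_{i'}-d_i)y_l$ modulo $2$. So \eqref{e:psi} gives
$$n^{-s}H_k^{[s]}(y_l)\to\mathcal M_{(l,s),k}\qquad\mbox{as }n\to\infty .$$
For large $n$ the matrix on the left therefore has rank $3M$, which is the independence stated in $(i)$. Its signed maximal minors $\alpha_k^n$ form a vector in its kernel,
and $\alpha_k^n\to\alpha_k\neq0$ for every $k\in\mathcal N$. We set $h_0=\sum_k\alpha_k^nH_k\in X_0\cap X_\cS$.

\paragraph{Verification of $(ii)$.}
Let $m=kL_i$. For large $n$, the product $w_m$ runs over the points of class $i$ only, so $w_m\to\bar w_i$ in $L^1$.
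Expand $h_0$ by \eqref{e:psi}, and expand $pf(mx)$ in its absolutely convergent Fourier series. The frequencies $(k'/j)L_{i'}$ and $j'kL_i$
stay at a bounded distance as $n\to\infty$ only if $k'=jj'k$. Since $\mathcal N\subset[N,2N)$, this means that $k'=k$ and $j=j'=1$.
By the Riemann--Lebesgue lemma and the identity $a_1b_1=1$,
$$p\,h_0(x)f(mx)\to\alpha_kP_i(kx)\qquad\mbox{weakly-$*$ in }L^\infty(0,1).$$
Now $(ii)$ follows from \eqref{e:neg} for large $n$.

\paragraph{Verification of $(iii)$.}
The lengths of the $I_l$ stay bounded below as $n\to\infty$, and every $m$ occurring in $\cP$ is at least $L_1$.
By the sieve of Eratosthenes, for any fixed $c'>0$ and all large $m$, every interval of length $c'm$ contains an integer coprime to $2m$.
So the interior of $I_l$ contains a point $x=2a/m$ (if $p<2$) or $x=a/m$ (if $p>2$) with $\gcd(a,2m)=1$.
By \eqref{e:sing}, $f(m\,\cdot)$ is not $C^2$ near $x$, whereas $f(m'\,\cdot)$ is $C^2$ near $x$ for all $m'<m$.
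Applying this to the largest $m$ in a linear relation, we see that no $f(mx)$ can occur in it.
Finally, $h_0$ is a nonconstant trigonometric polynomial, so $1$ and $h_0$ are independent on $I_l$. \qed

\section{Appendix: High eigenvalues}\label{C}

Here we prove Proposition \ref{p:high}. Unless we say otherwise, constants depend only on $p$ and $\sigma$.
We may assume that $\vt$ is small, and it is enough to prove $(i)$ with $C\vt$ in place of $\vt$. Define $\tau>0$ by
$$2\tau=\min\{\gamma-2,\ 3-\gamma,\ \gamma-j_*p,\ (j_*+1)p-\gamma\}.$$
Choose $\kappa_0<1$ with $\kappa_0^{\tau}+\kappa_0^{c_0}\le\vt$, and then $v\le\vt\kappa_0^{p+1}$, so that Lemma \ref{l:cross} applies for $\kappa\le2\kappa_0$ and $\|V\|_\infty\le v$.
Write $q=Q+V^\eps$ with $Q=\eta r$, $r\in\cQ$. We take $\eta_0$ so small that $\|Q\|_{H^\sigma}\le\vt$. We take $\eps$ so small that
$$B_l\subset[y_l,y_{l+1}),\qquad\eps_{l+1}\le\eps_l/2,\qquad M\eps^{c_0/4}\le\min(\vt,\eta).$$

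Fix $m$ and put $\kappa_l=m\eps_l$. Call $l$ \emph{narrow} if $\kappa_l\le\kappa_0$, and \emph{wide} otherwise.
Let $\Omega$ be $[0,1]$ with the interiors of the narrow $B_l$ removed. For $\lambda=k^p$ with $|k-m|\le\frac12$, write
$$z=k^{-p}q=z_0+\sum_{l\ \rm wide}z_l\qquad\mbox{on }\Omega,$$
where $z_0=k^{-p}Q$ and $z_l$ is supported in $B_l$. Then
\begin{equation}\label{e:z}
\|z_0\|_{H^\sigma}\le\vt k^{-p},\qquad|\partial_x^iz_l|\le Cv\kappa_l^{-p}\eps_l^{-i}\quad(0\le i\le3),\qquad v\kappa_l^{-p}\le\vt .
\end{equation}
On $\Omega$ we use the scale $\nu=k\chi$, where $\chi=(1-z)^{1/p}$, and we interpolate $\nu$ linearly over the narrow $B_l$.
Let $\phi(0)=0$ and $A(0)=1$. With $b=\chi'/\chi=O(|z'|)$, system \eqref{e:pr} on $\Omega$ becomes
\begin{equation}\label{e:pr2}
\phi'=\nu+bG(\phi),\qquad A'=-bG'(\phi)A .
\end{equation}

\subsection{Phase and amplitude}

\begin{lemma}\label{l:BV}
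For suitable $K_0$ and $\eta_0$, and all $m>K_0$, the total variations of $\phi-kx$ and $\log A$ on $\Omega$, including the jumps across the narrow $B_l$, are at most $C\vt$.
\end{lemma}

\begin{proof}
The $\kappa_l$ are lacunary. By \eqref{e:z} and \eqref{e:pr2}, the variation within the components of $\Omega$ is therefore at most
$$C\int_\Omega(k|z|+|z'|)\,dx\le C\vt+Cv\sum_{l\ \rm wide}(\kappa_l^{1-p}+\kappa_l^{-p})\le C\vt .$$
Across a narrow $B_l$ the relative change of $\nu$ is $O(\kappa_l)$. So the jumps obey Lemma \ref{l:cross} with $\kappa\asymp\kappa_l$, up to errors $O(\kappa_l)$.

Call a narrow $l$ \emph{very narrow} if $\eps_l\le m^{-\Lambda}$. Since $\eps_{l+1}=\eps_l^\Lambda$, at most one narrow index is not very narrow.
For very narrow $l$,
$$\kappa_l^{c_0}\le\eps_l^{c_0/2}\le\eps^{c_0/4}m^{-p}\le M^{-1}\min(\vt,\eta)\,m^{-p}.$$
It therefore suffices to show that the exception in Lemma \ref{l:cross}$(ii)$ occurs for at most two very narrow indices.

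Suppose that it occurs for $l<l'<l''$. In the rest of this proof, constants may depend on $\cQ$ and on the points $y_l$.
The phases at the three points lie within $O(\eta k^{-p})$ of $2\Z$. All indices from $l$ onward are very narrow, so \eqref{e:pr2} and Lemma \ref{l:cross}$(i)$ give
$$\phi(y_{l'})-\phi(y_l)=(y_{l'}-y_l)\big(k-p^{-1}\eta k^{1-p}\,\bar r\big)+O(\eta k^{-p}),$$
where $\bar r$ is the mean of $r$ over $[y_l,y_{l'}]$. The same formula holds on $[y_{l'},y_{l''}]$ with the corresponding mean $\bar r'$.
Write the two lengths as $a/D$ and $a'/D$ with $a,a',D\in\N$. Multiply the first formula by $a'$ and the second by $a$, and subtract. We get
$$\dist\Big(\frac{aa'}{pD}\,\eta k^{1-p}(\bar r-\bar r'),\ 2\Z\Big)\le C\eta k^{-p}.$$
If $\eta_0$ is small, the nearest even integer is $0$, so $|\bar r-\bar r'|\le C/k$. For large $K_0$ this is impossible, because $\cQ$ is separating.
\end{proof}

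In particular $|\phi(1)-k|\le C\vt<\frac12$. By continuity in $k$, it follows that $\lambda_m(q)=k^p$ with $|k-m|\le C\vt$.
From now on $k$ has this value and $u=u_m$.

\subsection{Admissible errors}

For real $g\in H^{\sigma-2}(0,1)$ put
$$g^*(\xi)=\sup_{0\le x\le1}\Big|\int_0^xg(t)e^{\mathrm i\pi\xi t}dt\Big|,\qquad g^\sharp_m=\sum_{j\ge1}|a_j|\,g^*(jm).$$
Let $\|P\|_{BV}=\sup|P|+\operatorname{Var}P$. Integration by parts gives, for every interval $J\subset[0,1]$,
\begin{equation}\label{e:BV}
\Big|\int_JgPe^{\mathrm i\pi\xi t}dt\Big|\le C\|P\|_{BV}\,g^*(\xi).
\end{equation}
In particular $g^*(\xi)\asymp g^*(\xi')$ for $|\xi-\xi'|\le1$.

We use the weighted Carleson--Hunt theorem: the maximal operator of the partial Fourier integrals is bounded on $L^2(\R,w)$ for every
Muckenhoupt weight $w\in A_2$ (\cite{HY}, \cite[Section 6.3]{Grafakos}). Since $0<\sigma-2<\frac12$, the weight $(1+|\xi|)^{2\sigma-4}$ belongs to $A_2$,
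and extension by zero is bounded on $H^{\sigma-2}$. Applying the theorem to the Fourier transform of $g$, and using \eqref{e:aj}, we get
\begin{equation}\label{e:CH}
\sum_mm^{2\sigma-4}(g_m^\sharp)^2\le C\|g\|^2_{H^{\sigma-2}} .
\end{equation}

For $h\in X_0$ let $N_l=\eps_l^{2-\gamma}\int_{B_l}|h''|\,dx$. Since $h(y_l)=h'(y_l)=0$,
\begin{equation}\label{e:N}
|h'|\le N_l\eps_l^{\gamma-2},\qquad|h|\le N_l\eps_l^{\gamma-1}\qquad\mbox{on }B_l .
\end{equation}
Let $g_i$ be the part of the cosine series of $h''$ with frequencies in $[2^i,2^{i+1})$. Then
$\int_{B_l}|g_i|\le C\min(\eps_l2^{i/2},\eps_l^{1/2})\|g_i\|_{L^2}$, whence
$$N_l\le C\sum_i\min\big\{(2^i\eps_l)^{5/2-\sigma},(2^i\eps_l)^{2-\sigma}\big\}\,2^{i(\sigma-2)}\|g_i\|_{L^2}.$$
As the $\eps_l$ are lacunary, Schur's test gives $\sum_lN_l^2\le C\|h\|^2$.

We call a quantity \emph{admissible} if its absolute value is at most $C\vt\,\cE_m$, where
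$$\cE_m=m^{-2}(h'')^\sharp_m+m^{-\gamma}\sum_lN_l\min(\kappa_l,\kappa_l^{-1})^\tau
+\|h\|\big(m^{-\gamma-\tau}+\vt^{-1}m^{-1-p}(Q'')^\sharp_m\big).$$
The sums $\sum_l\min(\kappa_l,\kappa_l^{-1})^\tau$ and $\sum_mm^{-1}\min(\kappa_l,\kappa_l^{-1})^\tau$ are bounded by a constant, and $2\gamma=2\sigma+1$.
Hence \eqref{e:CH} and the Cauchy--Schwarz inequality give $\|(\cE_m)\|\le C\|h\|$.
If $h\in C^2$, then $N_l\le C_h\eps_l^{3-\gamma}$, so the second term of $\cE_m$ is at most $C_hm^{-\gamma-\tau}$.
The term containing $Q''$, restricted to $m>K$, has norm $O(K^{1-p}\|h\|)$. Thus $\|(\cE_m)_{m>K}\|\to0$ as $K\to\infty$, uniformly in $\eta,\eps,q$.
So $(i)$ and $(ii)$ follow once we prove \eqref{e:high} with an admissible $E_m(q)h$.

By the choice of $\kappa_0$ and $v$, the following quantities are admissible:
\begin{equation}\label{e:adm}
m^{-\gamma}\sum_{l\ \rm narrow}N_l\kappa_l^{e}\quad(e\ge2\tau),\qquad\quad
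m^{-\gamma}\sum_{l\ \rm wide}N_l\,v\kappa_l^{-e}\quad(2\tau\le e\le p).
\end{equation}
So is
$$\mathcal J=k^{-2}\int_\Omega\big(|h'z'|+|hz''|+|h|z'^2\big)dx+k^{-2}\sum_{x\in\partial\Omega}|hz'|(x).$$
Indeed, by \eqref{e:z} and \eqref{e:N}, a wide $z_l$ contributes $O(m^{-\gamma}N_lv\kappa_l^{\gamma-2-p})$ to $\mathcal J$, and the endpoints of a narrow $B_l$ contribute
$O(m^{-\gamma}N_l\kappa_l^{\gamma-2})$. What remains is $O(\vt\|h\|m^{-2-p})$.

\subsection{Proof of Proposition \ref{p:high}}

We abbreviate $G=G(\phi)$, $G'=G'(\phi)$ and $G_1=G_1(\phi)$. By \eqref{e:pr2}, on $\Omega$ we have
\begin{equation}\label{e:id}
pk^{p-1}|u|^p=\chi^{1-p}A(1-G'),\qquad(AG)'=\nu AG',\qquad(AG_1)'=\nu AG+O(|z'|).
\end{equation}
The last relation shows that, for $[x,x']\subset\Omega$ and $g\in W^{1,1}$,
\begin{equation}\label{e:ibp}
\Big|\int_x^{x'}gAG\Big|\le\frac Ck\Big(|g(x)|+|g(x')|+\int_x^{x'}(|g'|+|gz'|)\Big).
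\end{equation}
We evaluate $pk^{p-1}\int h|u|^pdx$. By Lemma \ref{l:cross}$(i)$ and \eqref{e:N}, a narrow $B_l$ contributes
$O(m^{-\gamma}N_l\kappa_l^\gamma)$, and the sum of these terms is admissible. The integral over $\Omega$ splits into two parts by \eqref{e:id}.

\paragraph{The oscillating part.}
Integrate by parts twice using \eqref{e:id}, and apply \eqref{e:ibp} to the term with $g=h(\chi^{-p})'$. This gives
\begin{align*}
-\int_\Omega h\chi^{1-p}AG'&=-\frac1k\int_\Omega h\chi^{-p}(AG)'\\
&=-\frac1{k^2}\int_\Omega h''\chi^{-1-p}AG_1+O\Big(\mathcal J+\sum_{\partial\Omega}\big(k^{-1}|hG|+k^{-2}|h'|\big)\Big).
\end{align*}
The terms at $x=0$ and $x=1$ vanish, since $G=h'=0$ there. Those at the endpoints of a narrow $B_l$ are $O(m^{-\gamma}N_l\kappa_l^{\gamma-2})$.
So the error is admissible.

Put $P=(m/k)^2\chi^{-1-p}A$ and $\psi=\phi-mx$ on $\Omega$, and continue both as constants from the left over the narrow $B_l$.
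By Lemma \ref{l:BV} and \eqref{e:z},
$$\|Pe^{\pm\mathrm i\pi j\psi}-1\|_{BV}\le Cj\vt .$$
Extending the main integral to $(0,1)$ costs $O(m^{-2}\int_{B_l}|h''|)=O(m^{-\gamma}N_l\kappa_l^{\gamma-2})$ for each narrow $l$.
Now expand $G_1(mx+\psi)$ in its Fourier series and use \eqref{e:BV}. Up to an admissible error, the oscillating part equals
$$-m^{-2}\int h''G_1(mx)\,dx=(Th)_m .$$

\paragraph{The mean part.}
Let $\beta=b/\nu=-(pk)^{-1}z'\chi^{-1-p}$. By \eqref{e:pr2} and \eqref{e:id}, $A'=-\beta(AG)'$. Hence, on the interval $I_l\cap\Omega$,
\begin{equation}\label{e:A}
A(x)=A_l-(\beta AG)(x)-\int_x^{y_{l+1}}\beta'AG,\qquad A_l:=(A+\beta AG)(y_{l+1})=O(1).
\end{equation}
We insert this into $\int_\Omega h\chi^{1-p}A$. The second term contributes $O(\mathcal J)$, by \eqref{e:ibp} on the components of $\Omega$.
For the third term write
$$-pk\beta'=z_0''\chi^{-1-p}+g,\qquad g=(z-z_0)''\chi^{-1-p}+\tfrac{p+1}{p}\,z'^2\chi^{-1-2p}.$$
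Estimate the first summand by \eqref{e:BV}, and the second by \eqref{e:ibp} and \eqref{e:z}. The result is
$$\Big|\int_x^{y_{l+1}}\beta'AG\Big|\le Ck^{-1-p}(Q'')_m^\sharp+C\vt k^{-2-2p}+Cv\kappa_l^{-2-p}\,\mathbf 1_{B_l}(x),$$
where the last term is present only for wide $l$. As $\int_{B_l}|h|\le m^{-\gamma}N_l\kappa_l^\gamma$, this contribution is admissible too.

We are left with $\sum_lA_l\int_{I_l\cap\Omega}h\chi^{1-p}$. Write $\chi^{1-p}=\sum_{j=0}^{j_*}e_jz^j+O(|z|^{j_*+1})$, where $e_j$ are the Taylor coefficients of $(1-z)^{(1-p)/p}$.
The remainder contributes at most
$$C\vt\|h\|m^{-(j_*+1)p}+Cm^{-\gamma}\sum_{l\ \rm wide}N_lv\kappa_l^{\gamma-(j_*+1)p}.$$
Replacing $I_l\cap\Omega$ by $I_l$ in the integrals $k^{-jp}\int hq^j$, $j\le j_*$, costs $O(m^{-\gamma}N_l\kappa_l^{\gamma-j_*p})$ for each narrow $l$.
Both errors are admissible by \eqref{e:adm}. The terms with $j=0$ then vanish, because $h\in X_0$.

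\paragraph{Normalization.}
By Lemma \ref{l:BV}, $n_m:=pk^{p-1}\int|u|^pdx=1+O(\vt)$. Also $|(Th)_m|\le Cm^{-2}(h'')_m^\sharp$.
Dividing by $n_m$, we obtain \eqref{e:high} with an admissible $E_m(q)h$ and with
$$\mu_{m,l,j}(q)=e_jA_lk^{-jp}/n_m=O(m^{-jp}).$$
This proves $(i)$ and $(ii)$.

\paragraph{Proof of $(iii)$.}
The numbers $k$, $A_l$ and $n_m$ depend continuously on $q\in C^1[0,1]$, hence so does $\mu_{m,l,j}$.
Now fix $\eta$ and $\eps$, and allow constants to depend on them. It suffices to consider $m>\kappa_0/\eps_M$.
Then $\Omega=[0,1]$ and $\|z\|_{H^2}=O(k^{-p})$. Since $(A+\beta AG)'=\beta'AG$, both $A$ and $A_l$ equal $1+O(k^{-1-p})$. By \eqref{e:id},
$$n_m=\int\chi^{1-p}A\,dx+k^{-1}\int(\chi^{-p})'AG\,dx=1+e_1k^{-p}\int q\,dx+O(k^{-2}).$$
Thus, for $j\ge1$,
$$\mu_{m,l,j}(q)=e_j\lambda_m(q)^{-j}\Big(1-e_1\lambda_m(q)^{-1}\int q\,dx\Big)+O(m^{-3}).$$
If $q-\tilde q\in X_0$, then $\int q\,dx=\int\tilde q\,dx$. Integrating \eqref{e:high} along the segment from $q$ to $\tilde q$ gives
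$\lambda_m(q)-\lambda_m(\tilde q)=O(m^{-1})$. Hence $\lambda_m(q)^{-1}-\lambda_m(\tilde q)^{-1}=O(m^{-1-2p})$, and $(iii)$ follows. \qed

\begin{thebibliography}{99}

\bibitem{BBCDG}
{\sc P.\,Binding, L.\,Boulton, J.\,\v Cepi\v cka, P.\,Dr\'abek and P.\,Girg},
{\it Basis properties of eigenfunctions of the $p$-Laplacian}.
Proc. Amer. Math. Soc. {\bf 134} (2006), 3487--3494.

\bibitem{BD}
{\sc P.\,Binding and P.\,Dr\'abek},
{\it Sturm--Liouville theory for the $p$-Laplacian}.
Studia Sci. Math. Hungar. {\bf 40} (2003), 375--396.

\bibitem{Borg}
{\sc G.\,Borg},
{\it Eine Umkehrung der Sturm--Liouvilleschen Eigenwertaufgabe}.
Acta Math. {\bf 78} (1946), 1--96.

\bibitem{BoE}
{\sc F.\,Bozorgnia and O.\,Eshkobilov},
{\it Inverse Robin spectral problem for the $p$-Laplace operator}.
Preprint, 2026, arXiv:2603.07613.

\bibitem{BR}
{\sc B.\,M.\,Brown and W.\,Reichel},
{\it Eigenvalues of the radially symmetric $p$-Laplacian in $\R^n$}.
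J. London Math. Soc. (2) {\bf 69} (2004), 657--675.

\bibitem{CLLW}
{\sc Y.\,H.\,Cheng, C.\,K.\,Law, W.-C.\,Lian and W.-C.\,Wang},
{\it A further note on the inverse nodal problem and Ambarzumyan problem for the $p$-Laplacian}.
Preprint, 2010, arXiv:1009.0222.

\bibitem{DR}
{\sc O.\,Do\v sl\'y and P.\,\v Reh\'ak},
{\it Half-linear differential equations}.
North-Holland Mathematics Studies 202, Elsevier, Amsterdam, 2005.

\bibitem{Elbert}
{\sc \'A.\,Elbert},
{\it A half-linear second order differential equation}.
Colloq. Math. Soc. J\'anos Bolyai {\bf 30} (1979), 153--180.

\bibitem{GH}
{\sc Yu.\,D.\,Golovaty and R.\,O.\,Hryniv},
{\it On norm resolvent convergence of Schr\"odinger operators with $\delta'$-like potentials}.
J. Phys. A {\bf 43} (2010), 155204.

\bibitem{Grafakos}
{\sc L.\,Grafakos},
{\it Modern Fourier analysis}. Third edition, Springer, New York, 2014.

\bibitem{HY}
{\sc R.\,A.\,Hunt and W.-S.\,Young},
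{\it A weighted norm inequality for Fourier series}.
Bull. Amer. Math. Soc. {\bf 80} (1974), 274--277.

\bibitem{LLW}
{\sc C.\,K.\,Law, W.-C.\,Lian and W.-C.\,Wang},
{\it The inverse nodal problem and the Ambarzumyan problem for the $p$-Laplacian}.
Proc. Roy. Soc. Edinburgh Sect. A {\bf 139} (2009), 1261--1273.

\bibitem{Levinson}
{\sc N.\,Levinson},
{\it The inverse Sturm--Liouville problem}.
Mat. Tidsskr. B (1949), 25--30.

\bibitem{LLM}
{\sc V.\,Liskevich, S.\,Lyakhova and V.\,Moroz},
{\it Positive solutions to nonlinear $p$-Laplace equations with Hardy potential in exterior domains}.
J. Differential Equations {\bf 232} (2007), 212--252.

\bibitem{Maynard}
{\sc J.\,Maynard},
{\it Small gaps between primes}.
Ann. of Math. (2) {\bf 181} (2015), 383--413.

\bibitem{PS}
{\sc J.\,P.\,Pinasco and C.\,Scarola},
{\it A nodal inverse problem for a quasi-linear ordinary differential equation in the half-line}.
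J. Differential Equations {\bf 261} (2016), 1000--1016.

\bibitem{RW}
{\sc W.\,Reichel and W.\,Walter},
{\it Sturm--Liouville type problems for the $p$-Laplacian under asymptotic non-resonance conditions}.
J. Differential Equations {\bf 156} (1999), 50--70.

\bibitem{ZQC}
{\sc M.\,Zhao, J.\,Qi and X.\,Chen},
{\it Inverse spectral theory of measure Sturm--Liouville problems}.
Preprint, 2026, arXiv:2612.05406.

\end{thebibliography}
\end{document}
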